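\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Zar}{\mathrm{Zar}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Independence of Special Points]{A Short Proof of the Independence of Special Points on Shimura Varieties}
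\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11G18; Secondary: 03C64, 11G10, 14G35}

\begin{abstract}
Let $V$ be a subvariety of the product of a connected Shimura variety $S$ and a connected commutative algebraic group $G$, finite over $S$. A theorem of Fu and Zhao asserts that $V$ has finitely many exemplary components. We give a simpler proof by way of a specialization theorem: off a proper closed subset of $V$, evaluation at a special point is injective on a given finitely generated group of morphisms from $V$ to $\Ga$, $\Gm$ or an abelian variety. The only transcendence input is Ax--Schanuel for pure Shimura varieties, and no finiteness theorem for families of special subvarieties is needed. When $G$ contains $\Ga^2$, the statement requires a rationality condition on vector subgroups. We prove it with this condition and show that it fails without it.
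\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the results}
Let $S$ be a connected Shimura variety and $G$ a connected commutative algebraic group, both over $\CC$. Consider an irreducible closed subvariety $V\subset S\times G$ that is finite over $S$, and write $\pi_S,\pi_G$ for the two projections. If $(s,g)\in V$, then $g$ is called a \emph{$V$-image} of $s$. We are interested in the algebraic subgroups of $G$ that contain $V$-images of special points.

For correspondences between modular or Shimura curves and elliptic curves, this is the question of linear relations among Heegner points, studied by Buium--Poonen \cite{BP} and Pila--Tsimerman \cite{PT22}. For tori it includes the question of multiplicative relations among singular moduli and their differences; see \cite{PT17}, \cite{AEF}. The general problem was taken up by Fu and Zhao \cite{FZ}, and the purpose of this article is to give a simpler proof of their main theorem.

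Let $G_u$ be the largest vector subgroup of $G$, which need not be a direct factor. Fix an isomorphism $G_u\cong\Ga^d$ and a number field $k\subset\CC$. A \emph{special subvariety of $G$} is a torsion coset of a connected algebraic subgroup $B$ such that the linear subspace $B\cap G_u$ is defined over $k$. The last condition is automatic if $d\le1$, and in particular if $G$ is semi-abelian. The next definition comes from \cite{PT22} and \cite{FZ}.

\begin{defn}
Let $W\subset V$ be an irreducible closed subvariety, and let $\langle W\rangle$ be the smallest special subvariety of $G$ containing $\pi_G(W)$.
\begin{itemize}
\item $W$ is a \emph{distinguished component} if there are special subvarieties $S'\subset S$ and $G'\subset G$ such that $W$ is a component of $V\cap(S'\times G')$ and $\pi_S(W)=S'$.
\item A distinguished component $W$ is \emph{exemplary} if no distinguished component $W'\supsetneq W$ satisfies $\pi_G(W')\subset\langle W\rangle$.
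\end{itemize}
\end{defn}

\begin{thm}\label{thm:main}
For every connected Shimura variety $S$, every connected commutative algebraic group $G$, and every irreducible $V\subset S\times G$ finite over $S$, the set of exemplary components of $V$ is finite.
\end{thm}

For $d\le1$ this is exactly \cite[Theorem 1.2]{FZ}. For $d\ge2$, the statement in \cite{FZ} allows all connected subgroups, while the proof there works with subgroups given by equations with integer coefficients. Some such restriction is necessary: without it the statement is false for every $G$ with $d\ge2$, and one cannot even replace $k$ by $\Qbar$.

\begin{ex}
Let $S=Y(1)^2=\mathbb{A}^2$, let $\Ga^2\subset G$, and let $V$ be the graph of the identity $\mathbb{A}^2\to\Ga^2$. Take $s=(1728,j)$, where $j\neq0,1728$ is a singular modulus. The smallest torsion coset containing $s$ is the line through $0$ and $s$. This line is not special in $Y(1)^2$, since it is neither horizontal, nor vertical, nor the diagonal. So if all lines in $\Ga^2$ through $0$ were allowed, each of the infinitely many points $(s,s)$ would be exemplary.
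\end{ex}

We deduce Theorem \ref{thm:main} from a statement that concerns only points. It is an analogue for special points of N\'eron's specialization theorem.

\begin{thm}\label{thm:spec}
Let $\pi\colon V\to S$ be a morphism with finite fibers from an irreducible variety to a connected Shimura variety. Let $A$ be $\Ga$, $\Gm$ or an abelian variety, written additively, and let $M$ be a finitely generated group of morphisms $V\to A$. Call $v\in V$ \emph{exceptional} if $\pi(v)$ is special and $m(v)=0$ for some nonzero $m\in M$. Then the exceptional points are not Zariski dense in $V$.
\end{thm}

As in \cite{PT22} and \cite{FZ}, we follow the strategy of Pila--Zannier \cite{PZ}. From those two papers we take the idea of bounding a relation by a theorem of Masser and then counting Galois conjugates with the relation held fixed. Like \cite{FZ}, we use the Andr\'e--Oort theorem, which is the case $G=0$ of Theorem \ref{thm:main}, and the estimates for special points that underlie it. The proof is simpler in four respects.
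\begin{enumerate}
\item Ax--Schanuel for $S\times G$, which \cite{FZ} obtain from the differential Galois theory of \cite{BCFN}, is not needed. We apply the pure theorem of \cite{MPT} to a fiber of an addition map (Proposition \ref{prop:log}).
\item We never classify the positive-dimensional exemplary components. So we do not need the finiteness of their families (\cite[Lemma 4.2]{FZ}, based on \cite{PT22} and \cite{DR}), or uniform Ax--Schanuel. It is enough to show that one definable set contains no Hodge generic point. Ordinary point counting also replaces the semirational version of \cite{HP}.
\item The group $G$ is eliminated at the outset (Lemma \ref{lem:char}), so no heights or relation bounds on semi-abelian varieties occur.
\item The passage from $\Qbar$ to $\CC$ specializes a single derivative. It uses Noether normalization in place of Masser's specialization theorem \cite{Mas89}.
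\end{enumerate}
The argument in (1) is a geometric form of the model-theoretic principle that geometrically trivial equations, such as that of the $j$-function \cite{FS}, are orthogonal to groups. In (2) we play definability against countability, as in \cite{Pil11} and \cite{Ull}.

The independence of $V$-images follows as it does in \cite{FZ}.

\begin{cor}
Suppose that $G$ is semi-abelian and that $V$ dominates $S$ and $G$. For each $n\ge1$ there is a proper closed subset of $S^n$ outside which no special point has a $V^n$-image in a proper algebraic subgroup of $G^n$.
\end{cor}

\begin{proof}
Let $w=(s,g)\in V^n$, with $s$ special and $g$ in a proper algebraic subgroup. Then $w$ is distinguished, so it lies in an exemplary component $W$ with $\langle W\rangle=\langle w\rangle\ne G^n$. There are finitely many such $W$, and each has dimension less than $\dim V^n=\dim S^n$.
\end{proof}

For semi-abelian $G$, Theorem \ref{thm:main} is also a consequence of the Zilber--Pink conjecture; see \cite{PT22}, \cite{FZ}. Proofs of that far stronger statement for mixed Shimura varieties have recently been announced, as reported in \cite[Section 1]{DiO}. We make no use of them.

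\subsection{Organization of the paper}
Section 2 recalls what we need about Shimura varieties and commutative groups, and proves the transcendence statement. Section 3 contains the arithmetic estimates. In Section 4 we prove Theorem \ref{thm:spec}, first over $\Qbar$ and then over $\CC$, and deduce Theorem \ref{thm:main}.

\section{Shimura varieties and Ax--Schanuel}

\subsection{Shimura Varieties}
Let $q\colon X\to S$ be the uniformization of a connected Shimura variety. We realize $X$ as a bounded domain in $\CC^{\dim S}$ by a Harish-Chandra embedding defined over $\Qbar$. A point of $S$ is \emph{Hodge generic} if it lies in no proper special subvariety, and we use the same term for its preimages in $X$. We say that $S$ is \emph{split} if $S=S_1\times\dots\times S_r$, where each $S_j$ has neat level and is attached to a $\Q$-simple adjoint group. In that case $X=X_1\times\dots\times X_r$.

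The following facts are standard; see \cite{Mil83}, \cite{Mil05}, \cite{Mo98}.
\begin{itemize}
\item[(S1)] There are countably many special subvarieties, and special points are Zariski dense in each of them.
\item[(S2)] $S$ has a canonical model over a number field $K$. The special points are algebraic and are permuted by $\Gal(\Qbar/K)$.
\item[(S3)] For each special $S'\subset S$ there are finite surjective morphisms $S'\leftarrow\tilde S\to S''$, where $\tilde S$ is a connected Shimura variety and $S''$ is a split one. Under either map, a point is special if and only if its image is. (Shrink the level and pass to the adjoint group.)
\item[(S4)] If $S$ is split, a weakly special subvariety through a Hodge generic point is obtained by fixing some of the $r$ coordinates. (The subdatum defining it must be the whole datum.)
\end{itemize}
We use the Andr\'e--Oort and Ax--Schanuel theorems in the following forms.

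\begin{thm}[{\cite[Theorem 1.1]{PST}}]\label{thm:AO}
An irreducible closed subvariety of $S$ in which special points are Zariski dense is special.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{MPT}}]\label{thm:AS}
Let $U\subset X$ be a connected, locally closed complex submanifold such that $q(U)$ lies in no proper weakly special subvariety. Then
\[\dim U^{\Zar}+\dim q(U)^{\Zar}\ge\dim U+\dim S.\]
\end{thm}

When $S$ is split, we call a connected, locally closed complex submanifold $U\subset X$ \emph{free} if it contains a Hodge generic point and every projection $U\to X_j$ is nonconstant. By (S4), Theorem \ref{thm:AS} applies to every free $U$.

\subsection{Commutative Algebraic Groups}
Connected commutative groups over $\CC$ are divisible, so every component of an algebraic subgroup of $G$ is a torsion coset. It follows that the components of an intersection of special subvarieties are special, and $\langle W\rangle$ is well defined.

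\begin{lem}\label{lem:char}
Let $B\subset G$ be a special subvariety that is a subgroup. Let $A_1$ be the largest quotient of $B$ that is an abelian variety, and put $A_2=\Gm$, $A_3=\Ga$. There are finitely generated groups $M_i\subset\Hom(B,A_i)$ such that:
\begin{itemize}
\item[(a)] every special subvariety strictly contained in $B$ is killed by a nonzero element of some $M_i$;
\item[(b)] if $\chi\in M_i$ is nonzero, the components of $\ker\chi$ are special and strictly contained in $B$.
\end{itemize}
\end{lem}

\begin{proof}
By Chevalley's theorem, $B$ is an extension of $A_1$ by the product of a torus and $B_u=B\cap G_u$. Take $M_1=\Hom(B,A_1)=\End(A_1)$. Take $M_2=\Hom(B,\Gm)$, which embeds in the character group of the torus. A homomorphism $B\to\Ga$ is determined by its restriction to $B_u$, so those whose restriction is defined over $k$ form a finite-dimensional $\Q$-vector space. Let $M_3$ be the group generated by a basis of this space. In all three cases $\ker\chi\cap G_u$ is defined over $k$, which gives (b).

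For (a), write the subvariety as $p+B'$ with $p$ torsion, and put $Q=B/B'\ne0$. If $Q$ maps onto a nonzero abelian variety, that variety is a quotient of $A_1$, and so has a nonzero homomorphism to $A_1$. Otherwise $Q$ is linear, and either it maps onto $\Gm$ or it is a vector group. In the last case $Q=B_u/(B'\cap G_u)$, which has a nonzero linear form defined over $k$. In each case we obtain a nonzero $\chi\colon B\to A_i$ killing $B'$. A suitable positive multiple of $\chi$ lies in $M_i$ and kills $p$, and it is nonzero because $B$ is divisible.
\end{proof}

\subsection{Logarithms Along Algebraic Curves}
For a morphism $f$ from a smooth variety to $G$, we regard $df$ as a $1$-form with values in $\Lie G$. The next proposition is all the functional transcendence that we need. The linear form in it is arbitrary.

\begin{prop}\label{prop:log}
Let $S$ be split, let $\pi\colon V\to S$ be \'etale with $V$ irreducible, let $f\colon V\to G$ be a morphism, and let $\lambda\colon\Lie G\to\CC$ be linear. Let $C\subset X$ be a free submanifold that is isomorphic to a disc and lies on an algebraic curve. Let $v\colon C\to V$ and $u\colon C\to\Lie G$ be holomorphic maps with $\pi\circ v=q$ and $\exp\circ\, u=f\circ v$. If $\lambda\circ u$ is an algebraic function on $C$, then $\lambda\circ df=0$ on all of $V$.
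\end{prop}

\begin{proof}
After translating $f$ and $u$, we may assume that $u$ vanishes at some point, so that $0\in f(V)$. The Zariski closures of the sums $f(V)+\dots+f(V)$ form a chain of irreducible varieties, which increases strictly until it reaches a subgroup. Since $du=v^*df$, the map $u$ takes values in the Lie algebra of this subgroup. We replace $G$ by the subgroup and will show that $\lambda=0$. With $g=\dim G$, the map
\[F\colon V^{g+1}\to G,\qquad (v_0,\dots,v_g)\mapsto f(v_0)+\dots+f(v_g)\]
is dominant.

Theorem \ref{thm:AS} for $C$ shows that $q(C)$ is Zariski dense in $S$, and hence $v(C)$ is Zariski dense in $V$. So every proper closed subvariety of $S^{g+1}$ or $V^{g+1}$ pulls back to a nowhere dense analytic subset of $C^{g+1}$. Let $u'$ be the derivative of $u$ in a coordinate on $C$, and let $L\subset\Lie G$ be the span of its values. Then $u(C)\subset L$ and $\dim L\le g$. By Baire's theorem there is a point $c=(c_0,\dots,c_g)\in C^{g+1}$ such that
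\begin{itemize}
\item[(i)] $c$ is Hodge generic in $X^{g+1}$;
\item[(ii)] $F$ is a submersion at $(v(c_0),\dots,v(c_g))$;
\item[(iii)] any $g$ of the vectors $u'(c_0),\dots,u'(c_g)$ span $L$.
\end{itemize}

By (iii), the map $C^{g+1}\to L$ given by $(x_i)\mapsto\sum u(x_i)$ is a submersion at $c$. Let $U$ be a small connected neighborhood of $c$ in its fiber, so that $\dim U=g+1-\dim L$. The tangent space to $U$ at $c$ is the space of linear relations among the $u'(c_i)$. By (iii) each of these vectors occurs in a relation, so all $g+1$ projections $U\to C$ are nonconstant, and hence open. Together with (i) and the freeness of $C$, this shows that $U$ is free in $X^{g+1}$.

The image of $U$ in $V^{g+1}$ lies in a fiber of $F$. By (ii), therefore, $q(U)^{\Zar}$ has codimension at least $g$ in $S^{g+1}$. Theorem \ref{thm:AS} for $S^{g+1}$ gives
\[\dim U^{\Zar}\ge\dim U+g=(g+1)+(g-\dim L).\]
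But $U$ lies in the irreducible variety $(C^{\Zar})^{g+1}$, of dimension $g+1$. Hence $L=\Lie G$, and $U$ is Zariski dense in $(C^{\Zar})^{g+1}$.

The algebraic function $\sum_i\lambda(u(x_i)-u(c_i))$ on $C^{g+1}$ vanishes on $U$. It must vanish identically, since otherwise the constant term of its minimal equation would be a nonzero regular function on $(C^{\Zar})^{g+1}$ vanishing on $U$. Thus $\lambda\circ u$ is constant, and $\lambda$ kills $L=\Lie G$.
\end{proof}

\section{Bounds on Galois orbits and relations}

In this section $S$ is split, and $K$ is a number field over which its factors have canonical models. We write $h$ for the logarithmic Weil height in a fixed projective embedding, and $H$ for the multiplicative height. Points of $X$ are given by their real and imaginary parts. Fix a fundamental set $\mc F\subset X$ made of Siegel sets, as in \cite{DO}. By \cite{KUY}, the map $q|_{\mc F}$ is definable; here and below this means definable in $\R_{\mathrm{an,exp}}$. For a special point $s$ we put $D(s)=[K(s):K]$.

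\begin{thm}[\cite{PST}, \cite{BSY}, \cite{DO}]\label{thm:bounds}
There are constants $c,\kappa$ such that, for every special $s\in S$ and every $x\in\mc F$ above $s$, the coordinates of $x$ are algebraic of degree at most $\kappa$, and
\[h(s)\le cD(s)^c,\qquad H(x)\le cD(s)^c.\]
\end{thm}

In the references these bounds are expressed through the discriminant $\Delta(s)$. This is the absolute discriminant of the splitting field of the Mumford--Tate torus of $x$, multiplied by the index of the level subgroup in the maximal compact subgroup of the finite adelic points of that torus. The heights $h(s)$ and $H(x)$ are polynomially bounded in $\Delta(s)$ by \cite[Theorem 1.2]{PST} and \cite[Theorem 1.4]{DO}. In turn $\Delta(s)$ is polynomially bounded in $D(s)$ by \cite[Theorem 1]{BSY}, whose hypothesis is \cite[Theorem 1.2]{PST}. For the degree of $x$, see \cite[Section 1.2]{DO}.

We also need Masser's bound for relations. We state it with his estimates for torsion and for the least nonzero canonical height already inserted.

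\begin{thm}[{\cite[Theorems $\Gm$ and A]{Mas88}}]\label{thm:masser}
Let $A$ be $\Gm$ or an abelian variety over $K$, and let $n\ge1$. There is a constant $c$ with the following property. If $P_1,\dots,P_n\in A(K')$, where $[K':K]\le D$ and all $h(P_i)\le D$, then the group $\{a\in\Z^n:\sum a_iP_i=0\}$ is generated by vectors with $\sum|a_i|\le cD^c$.
\end{thm}

\begin{cor}\label{cor:relation}
In the setting of Theorem \ref{thm:spec}, suppose that $V$ is finite over an open subset of $S$, and that $V,\pi,A$ and generators $m_1,\dots,m_n$ of $M$ are defined over $K$. There is a constant $c$ such that every exceptional point $v$ is a zero of some nonzero $m=\sum a_im_i$ with $a\in\Z^n$, where, unless $A=\Ga$,
\[\textstyle\sum|a_i|\le cD(\pi(v))^c.\]
\end{cor}

\begin{proof}
We may assume $A\ne\Ga$. Put $s=\pi(v)$. Since $\pi$ is finite over an open set, $[K(v):K]\ll D(s)$. For the same reason, affine coordinates on $V$ satisfy monic equations over affine charts of that open set, so that $h(m_i(v))\ll h(s)+1$. By Theorems \ref{thm:bounds} and \ref{thm:masser}, the relations among the $m_i(v)$ are generated by vectors of the required size. As $v$ is exceptional, one of these generators is not a relation among the $m_i$.
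\end{proof}

\section{Exemplary Components}

\subsection{Proof of the specialization theorem over \texorpdfstring{$\Qbar$}{Qbar}}
We start with a reduction of Theorem \ref{thm:spec} that is valid over $\CC$. Call $v\in V$ special if $\pi(v)$ is. We may assume that special points are dense in $V$, so that the closure $S'$ of $\pi(V)$ is special by Theorem \ref{thm:AO}. With the notation of (S3), choose a component $\tilde V$ of $V\times_{S'}\tilde S$ that maps onto $V$. The group $M$ pulls back injectively to $\tilde V$, and exceptional points lift to exceptional points for the dominant map $\tilde V\to S''$. So we may replace $V\to S$ by $\tilde V\to S''$. After removing a proper closed subset, we are in the following situation:
\begin{equation}\label{eq:standard}
\begin{gathered}
S=S_1\times\dots\times S_r\text{ is split, and}\\
\pi\text{ is a finite \'etale cover of a dense open subset }S^\circ\subset S.
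\end{gathered}
\end{equation}

We treat this case by induction on $r$. If $r=0$, then $V$ is a point and there are no exceptional points. In this subsection and the next we let $r\ge1$, and we assume the result over $\CC$ for $r-1$ factors.

The \emph{$j$-leaf} through $v\in V$ is the connected component containing $v$ of the fiber of $V\to\prod_{i\ne j}S_i$. The induction hypothesis takes care of relations that hold along a whole leaf. As in \cite[Lemma 4.1]{FZ}, we test this at a very general point.

\begin{lem}\label{lem:leaf}
The special points $v$ such that some nonzero $m\in M$ vanishes identically on a leaf through $v$ are not Zariski dense in $V$.
\end{lem}

\begin{proof}
Fix $j$ and write $S=S_j\times Y$. The zero set of a nonzero $m\in M$ has dimension less than $\dim S$, so its fibers over a dense open subset of $S_j$ have dimension less than $\dim Y$. As $M$ is countable, we can choose $p\in S_j(\CC)$ that lies in all of these open sets and in the projection of $S^\circ$. Then $M$ restricts injectively to each component of $\pi^{-1}(\{p\}\times Y)$.

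Apply the induction hypothesis to these components. We obtain a dense open $Y^\circ\subset Y$ with $\{p\}\times Y^\circ\subset S^\circ$, such that no nonzero $m\in M$ has a zero above $(p,y)$ when $y\in Y^\circ$ is special. Now let $v$ be a special point whose $Y$-coordinate $y$ lies in $Y^\circ$. The $j$-leaf through $v$ maps onto $S^\circ\cap(S_j\times\{y\})$, so it contains a point above $(p,y)$. Hence no nonzero $m$ vanishes identically on it.
\end{proof}

Next we define the sets on which we count. Let $m_1,\dots,m_n$ generate $M$. Choose real linear coordinates on $\Lie A$ in which the kernel of $\exp$ is $\Z^e\times\{0\}$, and let
\[\log\colon A(\CC)\to[0,1)^e\times\R^{2\dim A-e}\]
be the corresponding inverse of $\exp$. This map is definable. For $a\in\R^n$ put $\omega_a=\sum a_i\,dm_i$, and let $V_a$ be the set of $v\in V$ such that $\omega_a$ restricts to a nonzero form on each of the $r$ leaves through $v$. A leaf is a connected complex manifold, so this can be tested in arbitrarily small neighborhoods of $v$, where the leaf agrees with the fiber. The condition $v\in V_a$ is therefore semialgebraic in $(a,v)$. Hence the sets
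\[Z_a=\Bigl\{\Bigl(x,\ \sum_i a_i\log m_i(v)\Bigr):x\in\mc F,\ v\in V_a,\ \pi(v)=q(x)\Bigr\}\]
are the fibers of a definable set $Z\subset\R^n\times(\mc F\times\Lie A)$.

\begin{lem}\label{lem:path}
If a nonconstant continuous semialgebraic path in $Z_a$ starts at $(x_0,b_0)$, then $x_0$ is not Hodge generic.
\end{lem}

\begin{proof}
Suppose that $x_0$ is Hodge generic. Write the path as $(x(t),b(t))$ with $0\le t<1$. After shortening and reparametrizing, we may assume that it is injective, that it is analytic for $t>0$, and that $x(t)$ stays in a ball $\Omega\subset q^{-1}(S^\circ)$. The projection $Z_a\to\mc F$ has finite fibers, so $x(t)$ is nonconstant.

There are only countably many holomorphic maps $(v,u)\colon\Omega\to V\times(\Lie A)^n$ with $\pi\circ v=q$ and $\exp\circ\, u_i=m_i\circ v$. For each $t$, one of them satisfies
\begin{equation}\label{eq:branch}
v(x(t))\in V_a\qquad\text{and}\qquad\sum a_iu_i(x(t))=b(t).
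\end{equation}
Fix one that satisfies \eqref{eq:branch} for uncountably many $t$. By analyticity, the equality in \eqref{eq:branch} then holds for all $t>0$. Since $x_0$ is Hodge generic, no proper special subvariety contains $q(x(t))$ for all $t>0$, so each contains it for only countably many $t$. We can therefore choose $t_0>0$ such that \eqref{eq:branch} holds, $x(t_0)$ is Hodge generic, and $x'(t_0)\ne0$.

The complex coordinates of $x(t)$ and $b(t)$ extend to holomorphic algebraic functions on a small complex disc about $t_0$, and the equality in \eqref{eq:branch} persists there. The image of this disc under $x$ is a disc $C$ that lies on an algebraic curve, and $\sum a_iu_i$ is algebraic on $C$.

Let $J\ne\varnothing$ be the set of $j$ for which $C\to X_j$ is nonconstant, and put $S_J=\prod_{j\in J}S_j$. Then $q(C)\subset S_J\times\{y\}$ for some point $y$, and $C$ is free as a submanifold of $\prod_{j\in J}X_j$. Let $V'$ be the component of $\pi^{-1}(S_J\times\{y\})$ containing $v(C)$. Apply Proposition \ref{prop:log} to $V'\to S_J$, with $f=(m_1,\dots,m_n)\colon V'\to A^n$ and with $\lambda$ running over the complex coordinates of $(z_i)\mapsto\sum a_iz_i$. It shows that $\omega_a$ restricts to zero on $V'$. But for $j\in J$, the variety $V'$ contains the $j$-leaf through $v(x(t_0))$. This contradicts $v(x(t_0))\in V_a$.
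\end{proof}

We use the Pila--Wilkie theorem for algebraic points in the following form. The set $Z'$ is the union of the positive-dimensional members of the finitely many definable families of blocks that the cited theorem provides.

\begin{thm}[{\cite[Theorem 3.6]{Pil11}}]\label{thm:PW}
Let $Z\subset\R^n\times\R^N$ be definable, and let $\kappa\ge1$ and $\varepsilon>0$. There are a definable set $Z'\subset Z$ and a constant $c'$ such that for all $a\in\R^n$:
\begin{itemize}
\item[(a)] every point of $Z'_a$ is the start of a nonconstant continuous semialgebraic path in $Z_a$;
\item[(b)] for $T\ge1$, at most $c'T^\varepsilon$ points of $Z_a\setminus Z'_a$ have all their coordinates of degree at most $\kappa$ and height at most $T$.
\end{itemize}
\end{thm}

\begin{prop}\label{prop:Qbar}
Theorem \ref{thm:spec} holds in the situation \eqref{eq:standard} if $V,\pi,A$ and the elements of $M$ are defined over $\Qbar$.
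\end{prop}

\begin{proof}
Let $K$ be a number field of definition for all the data. Choose $c,\kappa\ge1$ for which Theorem \ref{thm:bounds} and Corollary \ref{cor:relation} both hold. Apply Theorem \ref{thm:PW} to our set $Z$ with $\varepsilon=1/(2c)$, and let $E$ be the projection of $Z'$ to $\mc F$.

By Lemma \ref{lem:path}, the definable set $E$ is covered by the countably many closed analytic sets $q^{-1}(S')$, with $S'\subsetneq S$ special. By analytic cell decomposition \cite{vdDM}, $E$ is a finite union of connected real analytic manifolds. By Baire's theorem each of them has a nonempty open subset inside a single $q^{-1}(S')$, and then lies in it entirely. Thus $q(E)$ is not Zariski dense in $S$.

Let $\Sigma$ be the Zariski closure of the set formed by the special points of $q(E)$ and the images in $S$ of the points in Lemma \ref{lem:leaf}. It is a proper closed subset defined over $\Qbar$. After adding its finitely many conjugates, we may assume that it is defined over $K$. We claim that only finitely many exceptional points $v$ have $s=\pi(v)\notin\Sigma$.

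Given such a point $v$, put $D=D(s)$ and take $m=\sum a_im_i$ from Corollary \ref{cor:relation}. Let $\sigma\in\Gal(\Qbar/K)$. Then $\sigma v$ is special, $\sigma s\notin\Sigma$, and $m(\sigma v)=0$. If $dm=\omega_a$ restricted to zero on a leaf through $\sigma v$, then $m$ would vanish on that leaf, and $\sigma s$ would lie in $\Sigma$. Hence $\sigma v\in V_a$. Choose $x_\sigma\in\mc F$ above $\sigma s$, and put $b_\sigma=\sum a_i\log m_i(\sigma v)$. Since $x_\sigma\notin E$, we have
\[(x_\sigma,b_\sigma)\in Z_a\setminus Z'_a.\]
Now $\exp b_\sigma=m(\sigma v)=0$. So the coordinates of $b_\sigma$ are integers of absolute value at most $\sum|a_i|$, and $b_\sigma=0$ if $A=\Ga$.

We have found at least $D$ points of $Z_a\setminus Z'_a$ whose coordinates have degree at most $\kappa$ and height at most $cD^c$. Therefore
\[D\le c'(cD^c)^{\varepsilon}=c'c^{\varepsilon}D^{1/2},\]
and $D$ is bounded independently of $v$. By Theorem \ref{thm:bounds} so is $h(s)$, and the claim follows from Northcott's theorem.
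\end{proof}

\subsection{From \texorpdfstring{$\Qbar$}{Qbar} to \texorpdfstring{$\CC$}{C}}
Special points are algebraic, so a relation at a special point survives specialization of the data, as in \cite{PT22} and \cite{FZ}. We must ensure that it does not become trivial. A nonzero morphism that has a zero is nonconstant, so it is enough to keep its derivative from vanishing.

\begin{lem}\label{lem:additive}
Let $R$ be a domain that is finitely generated as a $\Qbar$-algebra, and let $N\subset R$ be a finitely generated additive subgroup. Some $\Qbar$-algebra homomorphism $\tau\colon R\to\Qbar$ is injective on $N$.
\end{lem}

\begin{proof}
By Noether normalization, $R$ is finite over a polynomial ring $\Qbar[y_1,\dots,y_l]$. If $\nu_1,\dots,\nu_p$ generate $N$, the norm of $\sum a_i\nu_i$ down to this ring is a polynomial in $a$ and $y$. So the norms of all elements of $N$ have degree at most some $\delta$, and have coefficients in one number field $K$. Choose algebraic numbers $\eta_1,\dots,\eta_l$ with $\eta_i$ of degree greater than $\delta$ over $K(\eta_1,\dots,\eta_{i-1})$, and extend $y_i\mapsto\eta_i$ to $\tau\colon R\to\Qbar$. No nonzero polynomial over $K$ of degree at most $\delta$ vanishes at $\eta$. A nonzero $\nu\in N$ divides its norm in $R$, so $\tau(\nu)\ne0$.
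\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
It remains to complete the induction step for \eqref{eq:standard} over $\CC$. As $M$ is countable, there is a tangent vector $\xi$ to $V$ such that $dm(\xi)\ne0$ for every nonconstant $m\in M$.

Spread out $S^\circ$, $V$, $A$, the $m_i$ and $\xi$ over a finitely generated $\Qbar$-algebra $R\subset\CC$. For $R$ large enough, we obtain an open set $\mc S^\circ\subset S\times\Spec R$, a finite \'etale cover $\mc V\to\mc S^\circ$ such that $\mc V$ has geometrically irreducible fibers over $R$, and morphisms $m_i\colon\mc V\to\mc A$. Here $\mc A$ is $\Ga$, $\Gm$ or an abelian scheme over $R$, and $\Lie\mc A$ is free. The coordinates of the vectors $dm_i(\xi)\in\Lie\mc A$ generate a subgroup $N\subset R$. Take $\tau$ as in Lemma \ref{lem:additive}, and denote fibers at $\tau$ by a subscript. If $m\in M$ is nonconstant, then $dm_\tau(\xi_\tau)\ne0$, and so $m_\tau\ne0$.

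Let $v\in V$ be exceptional, say $m(v)=0$ with $m\ne0$, and put $s=\pi(v)\in S(\Qbar)$. Then $m$ is nonconstant, so $m_\tau\ne0$. The zero locus of $m$ in $\mc V$ has closed image in $\mc S^\circ$, and this image contains the generic point of $\{s\}\times\Spec R$. If $s\in\mc S^\circ_\tau$, it therefore contains $(s,\tau)$, which means that $m_\tau$ has a zero above $s$. So either $s\notin\mc S^\circ_\tau$, or $s$ lies below an exceptional point of $\mc V_\tau$ for the group $M_\tau$. By Proposition \ref{prop:Qbar}, such $s$ are not Zariski dense in $S$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $V$ is finite over $S$, an irreducible closed $W\subset V$ is a component of $V\cap(\pi_S(W)\times G)$ for reasons of dimension. So $W$ is distinguished if and only if $\pi_S(W)$ is special, and in that case the points above special points are dense in $W$. In particular, an exemplary component of $V$ is exemplary in every irreducible closed $V'\subset V$ that contains it. By induction on $\dim V$, it suffices to show that the union of the exemplary components $W\ne V$ is not Zariski dense in $V$.

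Suppose that it is dense. Then $\pi_S(V)$ is special by Theorem \ref{thm:AO}, so $V$ is distinguished. It follows that $\langle W\rangle\subsetneq\langle V\rangle$ for every exemplary $W\ne V$. After translating by a torsion point of $G$, we may assume that $B=\langle V\rangle$ is a subgroup.

Take $M_1,M_2,M_3$ from Lemma \ref{lem:char}. By part (b) and the minimality of $B$, the map $\chi\mapsto\chi\circ\pi_G$ embeds $M_i$ in the group of morphisms $V\to A_i$. By part (a), every exemplary $W\ne V$ lies in the zero set of a nonzero element of some $M_i$. All the points of $W$ above special points are then exceptional for that $M_i$. Hence the exceptional points for $M_1$, $M_2$ and $M_3$ are together Zariski dense in $V$, which contradicts Theorem \ref{thm:spec}.
\end{proof}

\end{document}
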